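\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill{$\square$}\medskip}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\A{{\mathcal A}}
\def\L{{\mathcal L}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\bU{{\bf U}}
\def\bX{{\bf X}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\ch{{\rm ch}\,}
\def\vol{{\rm vol}\,}
\def\Rad{{\rm Rad}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\cdet{{\rm cdet}}
\def\Wr{{\rm Wr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
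{\Large \bf Reduced vertex algebras of type $A$ at the critical level, dormant opers and a Weyl--Kac formula in characteristic $p$}
\vskip 1cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be a prime and let $2\le n<p$. The integrable highest weight modules of level $p-n$ for the affine Lie algebra of type $A_{n-1}$ have standard integral forms, which become modules of critical level modulo $p$. We find the character of the simple quotient of each of them. It is the Weyl--Kac character divided by a product of Rogers--Ramanujan type. In particular, we obtain the character of the simple affine vertex algebra of $sl_n$ at the critical level in characteristic $p$. Modulo $p$, the integral form is free over its endomorphism algebra, and that algebra is the polynomial ring of functions on dormant opers on the formal disc.

The proof combines a determinant formula for the integral form, which we establish at every level, with the reduction modulo $p$ of eigenvectors of the Gaudin model.
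\end{abstract}

\newpage
\tableofcontents
\newpage

\begin{center}
{\bf \Large Table of Notations}
\vskip 0.3cm
\small
\begin{tabular}{|c|c|c|}
\hline
{\bf Notation}& {\bf Explanation} & {\bf Location} \\ \hline\hline
$A_i$, $A^{\ba}$ & chosen Segal--Sugawara modes, monomials in them & (\ref{Ai}) \\ \hline
$\A$ & closure of $\U$ in $\End(V)$ & (\ref{closure})\\ \hline
$c_m$ & exponents in the character formula & (\ref{cm})\\ \hline
$D_y$, $D_y^0$ & operator killing the frame $y$, its traceless form & (\ref{frame})\\ \hline
$\mathcal D$ & ring of dormant opers & (\ref{frame})\\ \hline
$\Delta(\gamma)$ & Weyl module for $SL_n$ & (\ref{weyl})\\ \hline
$F$, $\overline M$ & algebraic closure of $\FF_p$, $F\otimes M$ & (\ref{basic})\\ \hline
$J$ & $\sum_{m,j\ge1}c_m(1+\nu_p(j))q^{mj}$ & (\ref{critdet})\\ \hline
$L(\lambda)$ & reduced module $\overline{V}(\lambda)/\Rad$ & (\ref{reduced})\\ \hline
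$\dot\lambda$, $\dot\Phi$ & finite part of a weight, finite root system & (\ref{basic})\\ \hline
$\O$, $\nu_p$ & $\ZZ_{(p)}$, the $p$-adic valuation & (\ref{basic})\\ \hline
$\Pi$, $q$ & Weyl--Kac denominator, $e^{-\delta}$ & (\ref{basic})\\ \hline
$S_{l,m}$ & Segal--Sugawara modes & (\ref{ss})\\ \hline
$\U$, $\U^\pm$ & integral forms with divided powers & (\ref{kostant})\\ \hline
$V(\lambda)$ & standard integral form of an integrable module & (\ref{weyl})\\ \hline
$\vol V$ & generating series of valuations of Gram determinants & (\ref{defvol})\\ \hline
$\bX$, $\bX^u$, $X_w$ & flag scheme, Birkhoff strata, Schubert varieties & (\ref{flag})\\ \hline
\end{tabular}
\end{center}
\newpage

\section{Introduction}

Griess and Lam \cite{GL1} used integral forms to build vertex algebras over any commutative ring, with Chevalley groups acting on them. In positive characteristic such an algebra may have a nontrivial ideal, and it is the quotient which shows exceptional behavior. So one wants to know how large the simple quotient is. The algebras of \cite{GL1} belong to level 1. At an arbitrary level, the question asks for the characters of the simple modules of an affine Kac--Moody group in characteristic $p$.

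\begin{de}\label{reduced}
Let $V(\lambda)$ be the standard integral form (\ref{weyl}) of the integrable module with highest weight $\lambda$, and let $\overline V(\lambda)$ be its reduction modulo $p$. Let $\Rad$ be the radical of the contravariant form on $\overline V(\lambda)$. We call the simple module $L(\lambda)=\overline V(\lambda)/\Rad$ the reduced module.
\end{de}

The character of $V(\lambda)$ is given by the Weyl--Kac formula. Few characters of reduced modules are known. For level 1 and lattice vertex algebras, see \cite{DKK,BK} and the recent articles \cite{GL2,MZ}. Mathieu \cite{Ma2} settled the Steinberg weight $(p-1)\rho$; see also \cite{AW}. In these cases the module has a free field realization. Lai \cite{Lai} showed that many $\overline V(\lambda)$ of higher level are reducible.

We treat all dominant weights of level $p-n$ for $sl_n$. This level is congruent to the critical level $-n$, and the finite parts of these weights fill the lowest $p$-alcove. We prove in (\ref{main}) that
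\begin{equation}\label{formula}
\ch L(\lambda)=\frac{\sum_{w\in W}\epsilon(w)\,e^{w(\lambda+\rho)-\rho}}
{\prod_{m\ge1}(1-q^{pm})^{n-1}\ \prod_{\beta>0\ \rm real}(1-e^{-\beta})(1-q^{(\lambda+\rho,\beta)})}.
\end{equation}
Here $W$ is the affine Weyl group and $q=e^{-\delta}$. We also determine the radical, the composition factors and the endomorphism algebra of $\overline V(\lambda)$. We know of no earlier formula for these characters when $n<p-1$; the case $n=p-1$ is level 1.

\begin{ex}\label{ex5}
Take $n=2$, $p=5$ and the vacuum module of level 3. Its graded dimension is $1+3q+9q^2+22q^3+42q^4+\cdots$. Modulo 5, all composition factors are shifts of one simple vertex algebra. Their multiplicities are the coefficients of the Rogers--Ramanujan product
\[
\prod_{m\equiv 2,3 \bmod 5}(1-q^m)^{-1}.
\]
So the reduced vertex algebra has graded dimension $1+3q+8q^2+18q^3+30q^4+\cdots$.
\end{ex}

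Our model in characteristic 0 is the theorem of Frenkel and Gaitsgory \cite{FG}: a module induced at the critical level is free over the functions on opers without monodromy, with simple fibers. In characteristic $p$ these opers are replaced by differential operators with a full set of solutions. Mochizuki \cite{Mo} calls them dormant, and their relation to Verlinde numbers appears in \cite{Wa}. The center of the affine vertex algebra in characteristic $p$ is studied in \cite{ATV,DL}. We need only the explicit central elements of Chervov and Molev \cite{CM}.

The proof has three parts. Sections \ref{sec:hom} and \ref{sec:det} compute the power of $p$ in each Gram determinant of $V(\lambda)$. Sections \ref{sec:ss} and \ref{sec:oper} produce algebraically independent endomorphisms of $\overline V(\lambda)$, using a theorem of Mukhin, Tarasov and Varchenko \cite{MTV} which is recalled in Appendix A. Section \ref{sec:main} shows that these endomorphisms account for the whole power of $p$, so that there is no room for further composition factors.

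\section{Integral forms for affine Lie algebras and their modules}

\begin{nota}\label{basic}
Let $p$ be a prime and let $n\ge2$ be prime to $p$. Put $\O=\ZZ_{(p)}$, let $\nu_p$ be the $p$-adic valuation, and let $F$ be an algebraic closure of $\FF_p$. For an $\O$-module $M$, put $\overline M=F\otimes M$.

Let $G=SL_n$ and $\g=sl_n$. The affine Lie algebra $\hat\g$ has central element $K$, loop elements $x[r]=x\otimes t^r$ and Chevalley generators $e_i,f_i$, $0\le i<n$. We follow \cite{Kac}. The simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_{n-1}$, of norm 2. We write $\Phi^\pm$ for the positive and negative roots, $\dot\Phi$ for the roots of $\g$, and $\dot\lambda$ for the finite part of a weight $\lambda$. Real roots have multiplicity 1, and $m\delta$ has multiplicity $n-1$. Put
\[
q=e^{-\delta},\qquad \Pi=\prod_{\beta\in\Phi^+}(1-e^{-\beta})^{{\rm mult}\,\beta},\qquad w\cdot\lambda=w(\lambda+\rho)-\rho .
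\]
A {\it dominant} weight means a dominant integral weight of positive level. We put $\lambda_i=(\lambda,\alpha_i)$.
\end{nota}

\begin{nota}\label{kostant}
Let $\U$ be the $\O$-algebra generated by all divided powers $e_i^{(s)}$ and $f_i^{(s)}$. Let $\U^+$ and $\U^-$ be generated by the $e_i^{(s)}$ and by the $f_i^{(s)}$, respectively. Let $\n$ be the Lie algebra over $\O$ spanned by the Chevalley root vectors $f_\beta$ of weight $-\beta$, for $\beta>0$ real, and by the $h_i[-m]$, for $1\le i<n$ and $m\geq1$.

Define $s_{i,m}$ by $\sum_{m\ge0} s_{i,m}z^m=\exp(\sum_{m\geq 1} h_i[-m]z^m/m)$. By \cite{Ga,Mi}, the ordered products of the $f_\beta^{(s)}$ and of monomials in the $s_{i,m}$ form a basis of $\U^-$. We use an order in which the $s_{i,m}$ are adjacent.
\end{nota}

\begin{de}\label{weyl}
Let $\lambda$ be dominant and let $v$ be a highest weight vector of the integrable $\hat\g$-module over $\QQ$ with highest weight $\lambda$. Its standard integral form is $V(\lambda)=\U v=\U^-v$. The contravariant form $(\ ,\ )$ is the symmetric bilinear form with $(v,v)=1$ for which $e_i$ is adjoint to $f_i$. It is positive definite and takes values in $\O$. The {\it degree} of a vector of weight $\lambda-\beta$ is the coefficient of $\alpha_0$ in $\beta$.

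For a dominant weight $\gamma$ of $G$, we write $\Delta(\gamma)$ for the Weyl module of $G$ over $\O$.
\end{de}

We use two standard facts. The first is the Weyl--Kac formula
\[
\Pi\,\ch V(\lambda)=\mathcal N_\lambda:=\sum_{w\in W}\epsilon(w)e^{w\cdot\lambda}.
\]
The second follows from the theory of canonical bases \cite[Chapters 14, 23, 33]{Lu}:
\begin{equation}\label{present}
V(\lambda)\cong \U^-\Big/\sum_i\sum_{s>\lambda_i}\U^-f_i^{(s)}.
\end{equation}

\section{Homology of the integral form in dominant weights}\label{sec:hom}

In characteristic 0, the next result is a consequence of the Casimir operator. Here we use the Kempf resolution, built as in \cite[Chapter IX]{Ku}, and a weight estimate in the manner of \cite{Te}.

\begin{nota}\label{flag}
Let $\bU\subset G(F[[t^{-1}]])$ be the group scheme of matrices which are lower unitriangular at $t^{-1}=0$. It factors into root subgroups and a diagonal part, and comparison with the basis in (\ref{kostant}) identifies $F[\bU]$ with the graded dual of $\overline{\U}{}^-$. Let $T$ be the maximal torus of the Kac--Moody group. Let $\bX$ be the flag scheme $G(F((t^{-1})))/I$, where $I\subset G(F[t])$ consists of the matrices which are upper triangular at $t=0$. For $u\in W$, put $\Phi_u=\Phi^+\cap u\Phi^-$. The sum of the roots in $\Phi_u$ is $\rho-u\rho$.

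We recall the following; see \cite{Ma1,Kas,Fa,Kato}.
\begin{enumerate}
\item[(a)] The separated scheme $\bX$ is the disjoint union of the orbits $\bX^u=\bU u$, $u\in W$. Those with $\ell(u)\le m$ make up a quasicompact open set. The stabilizer $N_u$ of $u$ in $\bU$ is the unipotent group with roots $-\Phi_u$, and $\bX^u\cong\bU/N_u$ is the spectrum of a polynomial ring.
\item[(b)] If $C_u$ is the unipotent group with roots $\Phi_u$, then the action map $C_u\times\bX^u\to\bX$ is an open immersion.
\item[(c)] The Schubert varieties $X_w\subset\bX$ are stable under $T$ and every $C_u$. They form a directed system whose union meets each $\bX^u$ densely.
\item[(d)] For dominant $\lambda$ there is an equivariant line bundle $\L$, of weight $-u\lambda$ at the point $u$, and an equivariant map from the graded dual $\overline V(\lambda)^*$ to $H^0(\bX,\L)$. We have $H^i(X_w,\L)=0$ for $i>0$. In any fixed weight, $\overline V(\lambda)^*\to H^0(X_w,\L)$ is bijective for all large $w$.
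\end{enumerate}
\end{nota}

\begin{prop}\label{tor}
If $\lambda$ and $\mu$ are dominant and $\mu<\lambda$, then ${\rm Tor}_i^{\U^-}(\O,V(\lambda))_\mu=0$ for all $i$.
\end{prop}

\pf
In each weight, the bar complex which computes these groups is a finite complex of free $\O$-modules of finite rank. By Nakayama's lemma and duality, it is enough to show that $H^i(\bU,\overline V(\lambda)^*)$ does not have the weight $-\mu$.

By (b), the local cohomology of $\L$ along $\bX^u$ is concentrated in degree $\ell(u)$. As a $T$-module it is
\[
H_u=H^{\ell(u)}_{\{1\}}(C_u,\mathcal O_{C_u})\otimes\Gamma(\bX^u,\L).
\]
Its weights are $\ge-u\cdot\lambda$ and have finite multiplicity. The connecting maps make $\mathcal C^j=\bigoplus_{\ell(u)=j}H_u$ a complex of $\bU T$-modules, the Cousin complex. Only finitely many $u$ contribute to a given weight.

By (b) and (c), $X_w$ meets $C_u\times\bX^u$ in $C_u\times(X_w\cap\bX^u)$. So the induced stratification of $X_w$ also has local cohomology concentrated in degree $\ell(u)$. Its Cousin complex $\mathcal C_w$ therefore computes $H^*(X_w,\L)$. The terms of $\mathcal C_w$ are given by the formula for $H_u$, with $X_w\cap\bX^u$ in place of $\bX^u$. The restriction $\mathcal C\to\mathcal C_w$ is surjective. By the density in (c), it is bijective in a fixed weight when $w$ is large. Now (d) shows that $\mathcal C$ is a resolution of $\overline V(\lambda)^*$.

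It remains to see that $-\mu$ is not a weight of $H^*(\bU,H_u)$. Filter $H_u$ by the annihilators of the powers of the ideal of $\bX^u$. Each layer is the space of sections of an equivariant vector bundle on $\bU/N_u$, whose fiber $B$ has its weights in $-u\cdot\lambda+\ZZ_{\ge0}\Phi_u$. Since $\bU/N_u$ is affine, the cohomology of the layer is $H^*(N_u,B)$. The weights of $F[N_u]$ lie in $\ZZ_{\ge0}\Phi_u$. So if $-\mu$ occurs, then
\[
\mu+\rho=u(\lambda+\rho)-\sum_{\beta\in\Phi_u}n_\beta\beta,\qquad n_\beta\ge0 .
\]
Apply $u^{-1}$, which sends $\Phi_u$ to negative roots. This gives $u^{-1}(\mu+\rho)\ge\lambda+\rho$. But $u^{-1}(\mu+\rho)\le\mu+\rho<\lambda+\rho$, a contradiction.
\eop

\section{The determinant of the integral form}\label{sec:det}

\begin{de}\label{defvol}
For $V=V(\lambda)$, let $\det V_\mu$ be the Gram determinant of an $\O$-basis of the weight space $V_\mu$. Put $\vol V=\sum_\mu\nu_p(\det V_\mu)\,e^\mu$.
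\end{de}

For finite-dimensional groups, this series is given by Jantzen's sum formula \cite[II.8]{Ja}. Our derivation in the affine case is related to the proofs by torsion in \cite{KK,AK}.

\subsection{Arbitrary level}

\begin{lem}\label{euler}
Put
\[
\Theta=\sum_{\beta>0\ \rm real}\ \sum_{j\ge1}\nu_p(j)e^{-j\beta}+(n-1)\sum_{m,j\ge1}\nu_p(m)q^{mj}.
\]
Let $\mu<\lambda$ be dominant. Then the Lie algebra homology groups $H_i(\n,V(\lambda))_\mu$ have finite length, and the alternating sum of their lengths is the coefficient of $e^\mu$ in $\Theta\,\mathcal N_\lambda$.
\end{lem}

\pf
We have $f_\beta^s=s!\,f_\beta^{(s)}$, and $h_i[-m]-m\,s_{i,m}$ is a polynomial in $s_{i,1},\dots,s_{i,m-1}$. So the PBW basis of $U(\n)$ is triangular with respect to the basis of $\U^-$ in (\ref{kostant}). Reading off the diagonal, the lengths of the weight spaces of $\U^-/U(\n)$ have generating series $\Theta/\Pi$.

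The Chevalley--Eilenberg complex $\bigwedge\n\otimes U(\n)$ resolves $\O$. Hence the kernel of the augmentation $\bigwedge\n\otimes\U^-\to\O$ has homology of finite length in each weight, with Euler characteristic $\Pi\cdot\Theta/\Pi=\Theta$.

Let $P_\bullet\to V(\lambda)$ be the normalized bar resolution over $\U^-$, and put $B_j=\O\otimes_{\U^-}P_j$. Then $\sum(-1)^j\ch B_j=\mathcal N_\lambda$. The total complex of $\bigwedge\n\otimes P_\bullet$ computes $H_*(\n,V(\lambda))$ and maps onto $B_\bullet$. By the preceding paragraph, the kernel has homology of finite length, with Euler characteristic $\Theta\,\mathcal N_\lambda$. By (\ref{tor}), $B_\bullet$ is exact in weight $\mu$.
\eop

\begin{thm}\label{det}
Let $\lambda$ be dominant of level $k$. Then $\vol V(\lambda)=\sum_\mu b_\mu\,\ch V(\mu)$, summed over dominant $\mu<\lambda$, where
\[
b_\mu=b'_\mu+\sum_{(w,\beta,j)}\epsilon(w)\Big(\nu_p\big(j+(\mu+\rho,\beta)\big)-\nu_p(j)\Big).
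\]
The last sum is over $w\in W$, real $\beta>0$ and $j\ge1$ with $w(\lambda+\rho)=\mu+\rho+j\beta$. If $\mu=\lambda-N\delta$, then $b'_\mu$ is $(n-1)\nu_p(k+n)$ times the number of divisors of $N$. Otherwise $b'_\mu=0$.
\end{thm}

\pf
Write $V=V(\lambda)$. The operators $\exp(e_i)\exp(-f_i)\exp(e_i)$ are isometries of the lattice $V$, so $\vol V$ is $W$-invariant. Hence it is a combination of the $\ch V(\mu)$, and $b_\mu$ is the coefficient of $e^\mu$ in $\Pi\,\vol V$. This coefficient is 0 for $\mu=\lambda$. Fix a dominant $\mu<\lambda$.

Give $\n$ the form $(x[-r],y[-s])=\delta_{r,s}{\rm tr}(xy^{\rm T})$. It is unimodular because $p\nmid n$. Let $C_i=(\bigwedge^i\n\otimes V)_\mu$, with the product form and the Chevalley--Eilenberg differential $d$. Then $b_\mu=\sum(-1)^i\nu_p(\det C_i)$. By the Laplacian formula \cite[Section 3.4]{Ku}, $dd^*+d^*d$ acts on $\QQ\otimes C_i$ as the scalar
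\[
\omega=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big)>0 .
\]

Let $Z_i\supset dC_{i+1}$ be the cycles and boundaries in $C_i$. Let $r_i$ be their common rank and $h_i$ the length of the quotient. On the orthogonal complement of $Z_i$, the map $d$ multiplies the form by $\omega$. Therefore
\[
\nu_p(\det C_i)=\big(\nu_p(\det dC_{i+1})-2h_i\big)+\big(\nu_p(\det dC_i)-r_{i-1}\nu_p(\omega)\big).
\]
Take the alternating sum and use ${\rm rank}\,C_i=r_i+r_{i-1}$. We get
\[
b_\mu=-\nu_p(\omega)\sum(-1)^i\,i\,{\rm rank}\,C_i-2\sum(-1)^ih_i .
\]
Differentiating $\prod(1-xe^{-\beta})^{{\rm mult}\,\beta}$ at $x=1$ shows that $-\sum(-1)^i i\,{\rm rank}\,C_i$ is the coefficient of $e^\mu$ in $\mathcal N_\lambda\sum_{\beta>0}\sum_{j\ge1}({\rm mult}\,\beta)e^{-j\beta}$. The second sum is given by (\ref{euler}).

Thus a triple with $w\cdot\lambda-j\beta=\mu$ and $\beta$ real contributes $\epsilon(w)(\nu_p(\omega)-2\nu_p(j))$. For such a triple, $\omega=j\,(j+(\mu+\rho,\beta))$. If $\beta=m\delta$, then $w\cdot\lambda$ is dominant. So $w=1$, $\mu=\lambda-N\delta$ with $N=mj$, and $\omega=N(k+n)$. These terms contribute
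\[
(n-1)\sum_{m\mid N}\big(\nu_p(N(k+n))-2\nu_p(m)\big).
\]
This equals $b'_\mu$, as one sees by pairing $m$ with $N/m$.
\eop

\subsection{Level $p-n$}

From now on, $2\le n<p$, the weight $\lambda$ is dominant of level $p-n$, and $V=V(\lambda)$. Then $\lambda+\rho$ has level $p$, and $0<(\dot\lambda+\dot\rho,\alpha)<p$ for every positive $\alpha\in\dot\Phi$.

\begin{nota}\label{cm}
For $m\ge1$, let $r(m)$ be the number of $\alpha\in\dot\Phi$ with $(\dot\lambda+\dot\rho,\alpha)\equiv m \bmod p$. Put
\[
c_m=\begin{cases}n-1-r(m)&\text{if } p\nmid m,\\ 0&\text{if } p\mid m.\end{cases}
\]
As $\beta$ runs over the positive real roots, $(\lambda+\rho,\beta)$ takes the value $m$ exactly $r(m)$ times. The function $r$ depends only on $\pm m$ modulo $p$.

We have $c_m\ge0$. Indeed, the coordinates of $\dot\lambda+\dot\rho$, shifted to be integers, form a subset of $\ZZ/p$ of size $n<p$. No nonzero translation preserves such a subset, so $r(m)\le n-1$.
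\end{nota}

\begin{prop}\label{critdet}
We have $\vol V=J\,\ch V$, where $J=\sum_{m,j\ge1}c_m(1+\nu_p(j))\,q^{mj}$.
\end{prop}

\pf
On the finite parts of weights of level $p$, the group $W$ acts as the finite Weyl group extended by $p$ times the root lattice. It permutes the alcoves simply transitively.

Consider a triple $(w,\beta,j)$ which makes a nonzero contribution in (\ref{det}), and put $b=(\mu+\rho,\beta)$. Then $p\mid j$ or $p\mid j+b$. In the first case, the finite part of $\mu+\rho+j\beta$ is the image of $\dot\mu+\dot\rho$ under a translation in $W$. In the second case it is the image under a reflection in $W$, because
\[
\mu+\rho+j\beta=s_\beta(\mu+\rho)+(j+b)\beta .
\]
So $\dot\mu+\dot\rho$ is conjugate to $\dot\lambda+\dot\rho$. Both lie in the open fundamental alcove, and hence $\mu=\lambda-N\delta$ for some $N\geq1$.

Fix such a $\mu$. Then $b=(\lambda+\rho,\beta)$ is prime to $p$. Suppose that $p$ divides $j$ or $j+b$. There is a unique $w$ for which $w(\lambda+\rho)$ and $\mu+\rho+j\beta$ have the same finite part. These two weights are equal if and only if they have the same norm, that is, $j(j+b)=Np$. Write $\{j,j+b\}=\{m,pi\}$, so that $mi=N$ and $p\nmid m$. If $j=pi$, then $\epsilon(w)=1$, and if $j+b=pi$, then $\epsilon(w)=-1$. In both cases the contribution is $-(1+\nu_p(i))$.

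A factorization $N=mi$ with $p\nmid m$ determines $j=\min(m,pi)$ and $b=|m-pi|$. It arises from $r(b)=r(m)$ roots $\beta$. Also, the number of divisors of $N$ is the sum of $1+\nu_p(i)$ over these factorizations. Hence $b_\mu=\sum_{mi=N}c_m(1+\nu_p(i))$.
\eop

\section{Segal--Sugawara operators modulo $p$}\label{sec:ss}

\begin{nota}\label{ss}
Let $E(z)$ be the $n\times n$ matrix whose $(i,j)$ entry is $\sum_r e_{ij}^0[r]z^{-r-1}$, where $e^0_{ij}\in\g$ is the traceless part of the matrix unit $e_{ij}$. Let $\cdet$ be the column determinant, $\cdet(a_{ij})=\sum_\sigma{\rm sgn}(\sigma)a_{\sigma(1)1}\cdots a_{\sigma(n)n}$. Write
\[
S(z)=\ :\!\cdet(\partial_z+E(z))\!:\ =\partial_z^n+\sum_{l=2}^n\sum_{m\in\ZZ}S_{l,m}\,z^{-m-l}\,\partial_z^{\,n-l}.
\]
The modes $S_{l,m}$ lie in the completed enveloping algebra of the Chevalley form of $\hat\g$ over $\O$, and have weight $m\delta$. Chervov and Molev \cite{CM} proved that they become central when $K$ is set equal to $-n$.
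\end{nota}

\begin{nota}\label{closure}
Let $\A$ be the span of the homogeneous operators on $V$ which, for every $M$, agree with some element of $\U$ on the vectors of degree at most $M$. It is an algebra, it is closed under taking adjoints, and it contains the $S_{l,m}$.
\end{nota}

\begin{lem}\label{central}
On the reduction of any highest weight $\U$-lattice of level $p-n$, each $S_{l,m}$ commutes with $\U$. On $V$ we have
\[
[S_{l,m},\A]\subset p\A,\qquad [S_{l,m}^*,\A]\subset p\A,\qquad S_{l,-m}^*V\subset pV\quad(m>0).
\]
\end{lem}

\pf
Let $x$ be $e_i$ or $f_i$, and let $S=S_{l,m}$. The operator ${\rm ad}(x)^j/j!$ preserves the Chevalley form of $\hat\g$, and hence its completed enveloping algebra. That algebra is an inverse limit of free $\O[K]$-modules. For $j\ge1$, the element $S_j={\rm ad}(x)^j(S)/j!$ vanishes at $K=-n$, so it is divisible by $K+n$. At level $p-n$, $K+n$ acts as $p$. Since
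\[
[x^{(s)},S]=\sum_{j=1}^sS_j\,x^{(s-j)},
\]
we get the first statement and $[S,\U]\subset p\A$. The definition of $\A$ then gives $[S,\A]\subset p\A$, and we may take adjoints. Finally, for $m>0$ the operator $S_{l,-m}^*$ kills $v$ and commutes with $\U$ modulo $p$. So it is zero on $\overline V$.
\eop

\begin{lem}\label{divis}
Let $A_1,A_2,\dots$ be modes $S_{l,-m}$ with $m>0$. For a finitely supported multi-index $\ba$, put $A^{\ba}=A_1^{a_1}A_2^{a_2}\cdots$, $|\ba|=\sum a_i$ and $\ba!=\prod a_i!$. Let
\[
V'=\sum_{\ba}\frac{A^{\ba}}{\ba!}\,V\ \subset\ \QQ\otimes V .
\]
Then $(A^{\ba}x,V')\subset p^{|\ba|}\O$ for all $x\in V$. If the reduction of $x$ lies in $\Rad$, then $(x,V')\subset p\O$.
\end{lem}

\pf
By (\ref{central}), $\partial_i=A_i^*/p$ preserves $V$. For $x,y\in V$ we get
\[
(x,A^{\bb}y/\bb!)\in (p^{|\bb|}/\bb!)\,\O .
\]
This lies in $p\O$ when $\bb\ne0$, since $\nu_p(s!)\le s-1$ for $s\ge1$. So $(V,V')\subset\O$, and the second statement follows.

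For the first statement it now suffices to show that $\partial_iV'\subset V'$. Let $\mathcal B$ be the set of operators $b$ on $V$ with $[b,A_j]\in\A$ for all $j$. It contains $\A$ and the $\partial_i$. Let $b\in\mathcal B$ and $A=A_j$, and let $b_s=[\cdots[b,A],\dots,A]$ be the $s$-fold commutator. For $s\ge1$ we have $b_s\in p^{s-1}\A$, so $b_s/s!\in\A\subset\mathcal B$. Also
\[
b\,\frac{A^a}{a!}=\sum_{s=0}^a\frac{A^{a-s}}{(a-s)!}\cdot\frac{b_s}{s!}.
\]
Moving $b$ past one factor at a time, we find that $b\,A^{\ba}/\ba!$ lies in $\sum_{\bb}(A^{\bb}/\bb!)\mathcal B$. Hence $\mathcal BV'\subset V'$.
\eop

\section{Dormant opers and the Gaudin model}\label{sec:oper}

\subsection{The ring of dormant opers}

\begin{nota}\label{eta}
Let $\xi=(\xi_1\ge\dots\ge\xi_n\ge0)$ be a partition which restricts to the highest weight of $\Delta(\dot\lambda)^*$. Put $\eta_i=\xi_i+n-i$. The differences $\eta_i-\eta_j$, $i\ne j$, are the numbers $(\dot\lambda+\dot\rho,\alpha)$, $\alpha\in\dot\Phi$. In particular, $0<\eta_1-\eta_n<p$.
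\end{nota}

\begin{de}\label{frame}
A {\it frame} is a tuple $y=(y_1,\dots,y_n)$ with $y_i\in z^{\eta_i}(1+zF[[z]])$. Its Wronskian $\Wr_y$ is $z^{|\xi|}$ times a unit, because the $\eta_i$ are distinct modulo $p$. Let $D_y$ be the monic differential operator of order $n$ which kills the $y_i$. Substituting $\partial_z+\Wr_y'/(n\Wr_y)$ for $\partial_z$ in $D_y$ gives an operator of the form
\[
D_y^0=\partial_z^n+\sum_{l=2}^n\sum_{m\ge0}\sigma_{l,m}(y)\,z^{m-l}\,\partial_z^{\,n-l}.
\]
We call $D^0_y$ a {\it dormant oper} with exponents $\eta$. If the coefficient of $z^{\eta_i+j}$ in $y_i$ is given degree $j$, then $\sigma_{l,m}$ is a homogeneous polynomial of degree $m$ in these coefficients. The ring $\mathcal D$ of dormant opers is the graded $F$-algebra generated by the $\sigma_{l,m}$.
\end{de}

\begin{lem}\label{indep}
For each $m\ge1$ one can choose $c_m$ of the polynomials $\sigma_{2,m},\dots,\sigma_{n,m}$ so that all the chosen polynomials are algebraically independent.
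\end{lem}

\pf
Restrict to the frames
\[
y_i=z^{\eta_i}+\sum_jy_{ij}z^j,
\]
where $j>\eta_i$ runs over the integers not congruent modulo $p$ to any $\eta_{i'}$. Let $R=F[y_{ij}]$ and let $R_+$ be its augmentation ideal. There are $n-r(m)=c_m+1$ variables of degree $m$ if $p\nmid m$, and none if $p\mid m$.

The indicial polynomial of $D_y$ is $\prod_i(x-\eta_i)$, and it is nonzero at each $j$ which occurs. So the equation $D_yy_i=0$ expresses each $y_{ij}$ recursively as a polynomial in the Laurent coefficients of $D_y$. Hence $R$ is generated by the $\sigma_{l,m}$ together with the coefficients of $z\Wr_y'/\Wr_y$. There is just one of the latter in each degree. So the $\sigma_{l,m}$ span a subspace of dimension at least $c_m$ in the degree $m$ part of $R_+/R_+^2$. Homogeneous elements of $R_+$ which are linearly independent modulo $R_+^2$ are algebraically independent.
\eop

\subsection{Eigenfunctionals on $\overline V$}

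Let $\mathcal R$ be the valuation ring of $\overline{\QQ}_p\cong\CC$, with residue field $F$. In this subsection we extend scalars to $\mathcal R$.

\begin{nota}\label{gaudin}
Let $z_1,\dots,z_N$ be units of $\mathcal R$, and let $X=(\mathcal R^n)^{\otimes N}$. For $x\in \g$, let $x^{(a)}$ denote its action on the $a$th factor. For $r\le0$, let $x[r]$ act on $X$ as $\sum_az_a^rx^{(a)}$. The lattice $X$ is then stable under $\U^-$ and $G$.

For a $\g$-module $Q$, let $x^{(0)}$ denote the action on the first factor of $Q^*\otimes X=\Hom(Q,X)$, and put $z_0=0$. Let ${\bf E}^0(z)$ be the matrix with entries $\sum_{a=0}^N(e_{ij}^0)^{(a)}/(z-z_a)$, and put
\[
\mathcal G(z)=\cdet(\partial_z-{\bf E}^0(z)).
\]
We expand its coefficients as Laurent series at $z=0$. This introduces no denominators.
\end{nota}

The next lemma is the Ward identity which underlies \cite{FFR}. It holds over $\mathcal R$, $\overline\QQ_p$ and $F$.

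\begin{lem}\label{ward}
Let $M$ be a highest weight module of any level. Let $Q\subset M$ be a finite-dimensional $\g$-submodule killed by all $x[r]$ with $r>0$. If $\phi:M\to X$ is a $\g[t^{-1}]$-homomorphism, then
\[
\phi\circ S(z)|_Q=\mathcal G(z)\,(\phi|_Q).
\]
\end{lem}

\pf
For a field $b(z)$, put $\phi_b=\phi\circ b(z)|_Q$. For $x\in\g$ and $y\in Q$,
\[
:\!x(z)b(z)\!:y=\sum_{r<0}z^{-r-1}x[r]\,b(z)y+z^{-1}b(z)\,x[0]y .
\]
Hence $\phi_{:xb:}=-\sum_{a\ge0}(z-z_a)^{-1}x^{(a)}\phi_b$. The same holds with $x(z)$ and $(z-z_a)^{-1}$ replaced by their derivatives. Apply this repeatedly to each monomial of $S(z)$.
\eop

\begin{lem}\label{approx}
Let $y^0$ be a frame and let $M\ge1$. There are an integer $d$ and a frame $y$ of polynomials, with $\sigma_{l,m}(y)=\sigma_{l,m}(y^0)$ for $m\le M$, such that:
\begin{enumerate}
\item[(i)] $D_y$ kills no nonzero polynomial of degree at most $d$ which vanishes at $0$ to order greater than $\eta_1$;
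\item[(ii)] $y$ lifts to polynomials $\tilde y_i\in z^{\eta_i}(1+z\mathcal R[z])$ whose span has degrees $d-n+1,\dots,d$, and whose Wronskian is a unit times $z^{|\xi|}\prod_{a=1}^N(z-z_a)$, with distinct units $z_a\in\mathcal R$.
\end{enumerate}
\end{lem}

\pf
Put $M'=M+\eta_1+1$ and $d=M'+p$. Let $y_i$ agree with $y^0_i$ modulo $z^{M'}$, and let its coefficients of $z^{M'},\dots,z^d$ be free parameters. For each $c\in F^\times$, the residues of the $y_i$ modulo $(z-c)^p$ are then arbitrary. So they are linearly dependent on a set of codimension $p-n+1\ge2$. Since $c$ varies in a curve, we can choose the parameters so that no nonzero element of $Y={\rm span}_F(y_i)$ is divisible by any $(z-c)^p$ with $c\ne0$. We can also arrange that the elements of $Y$ have all the degrees $d-n+1,\dots,d$.

(i) Let $f\neq0$ be a polynomial with $D_yf=0$. Then $f=\sum a_iy_i$ with $a_i\in F(z^p)$, the field of constants of $\partial_z$. If some $a_i$ had a pole at $c\ne0$, clearing denominators would give a nonzero element of $Y$ divisible by $(z-c)^p$. So $f=\sum_jz^{pj}g_j$ is a finite sum with $g_j\in Y$.

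A nonzero element of $Y$ has order at 0 in $[\eta_n,\eta_1]$ and degree in $[d-n+1,d]$. Both intervals have length less than $p$. If $f$ has order greater than $\eta_1$, then the least $j$ with $g_j\ne0$ is positive. So the greatest such $j$ is positive, and $\deg f\ge p+d-n+1>d$.

(ii) Take any lift by polynomials of degree at most $d$ of the stated shape. After removal of $z^{|\xi|}$, its Wronskian has a unit as constant term. Its leading coefficient is also a unit, because $d-n+1,\dots,d$ are distinct modulo $p$. So its nonzero roots are units. In characteristic 0, a multiple root at a given $c\ne0$ is a condition of codimension 2 on the $n$-jets of the $\tilde y_i$ at $c$, and these jets are arbitrary. So a general choice of parameters gives simple roots. The lifts of our parameters are Zariski dense, and (ii) follows.
\eop

\begin{prop}\label{support}
Let $y$ be as in (\ref{approx}). There is a nonzero linear map $\psi:\overline V\to\overline X$ with $\psi\circ S_{l,-m}=\sigma_{l,m}(y)\,\psi$ for all $l$ and all $m\ge1$.
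\end{prop}

\pf
Use the points $z_a$ of (\ref{approx})(ii). By (\ref{mtv}) and (\ref{traceless}), $\mathcal G(z)$ has an eigenvector $\phi_0\in\Hom_G(\Delta(\dot\lambda),X)$ with eigenvalue $D^0_{\tilde y}$. Scale it so that its reduction is nonzero.

Let $\VV=\U v$ be the standard lattice in the $\hat\g$-module of level $p-n$ induced from $\Delta(\dot\lambda)$. In characteristic 0, $\phi_0$ extends to a $\g[t^{-1}]$-homomorphism on the induced module. It maps $\VV=\U^-v$ into $X$. Let $\phi:\overline\VV\to\overline X$ be its reduction. It is nonzero and commutes with $\U^-$, $G$ and $\g[t^{-1}]$. We claim that
\begin{equation}\label{eigen}
\phi\circ S(z)=D_y^0\ \phi ,
\end{equation}
coefficient by coefficient. Indeed, both sides commute with $\U^-$ by (\ref{central}), and they agree on $v$ by (\ref{ward}). It remains to prove that $\phi$ factors through $\overline V$.

Put $v_s=f_0^{(s)}v$ and $K_s=\sum_{\lambda_0<s'\le s}\overline\U{}^-v_{s'}$. By (\ref{present}), the kernel of $\overline\VV\to\overline V$ is the union of the $K_s$. For $j\ge1$ we have $e_i^{(j)}v_s=0$ if $i\ne0$, and
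\[
e_0^{(j)}v_s=\binom{\lambda_0-s+j}{j}v_{s-j}.
\]
The binomial coefficient is 0 when $s-j\le\lambda_0<s$. So each $K_s$ is a $\U$-submodule, and $K_s/K_{s-1}$ is generated by a highest weight vector with finite weight $\gamma=\dot\lambda+s\theta$.

Suppose that $\phi$ is nonzero on some $K_s$, and take $s>\lambda_0$ minimal. The lowest degree part $Q$ of $K_s/K_{s-1}$ is a quotient of $\overline\Delta(\gamma)$, and $\phi$ is nonzero on $Q$. By (\ref{eigen}) and (\ref{ward}), we obtain an eigenvector of $\mathcal G(z)$ in $\Hom_G(\overline\Delta(\gamma),\overline X)$ with eigenvalue $D_y^0$.

The module $X$ has a good filtration, so this space is the reduction of the lattice $\Hom_G(\Delta(\gamma),X)$ \cite[II.4.21, II.B.9]{Ja}. The coefficients of $\mathcal G(z)$ are commuting operators on this lattice, and so can be triangularized simultaneously over $\mathcal R$. Therefore $D^0_y$ is the reduction of an eigenvalue of $\mathcal G(z)$ in characteristic 0.

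Now $\Delta(\gamma)^*$ has highest weight $\xi'=(\xi_1+s,\xi_2,\dots,\xi_{n-1},\xi_n-s)$. Apply (\ref{mtv}) to $\xi'$. Since $|\xi'|=|\xi|$, the substitution in (\ref{traceless}) is the same for $\xi'$ as for $\xi$. We get an operator $D'$, with Laurent coefficients in $\mathcal R$, which reduces to $D_y$. Its kernel contains a polynomial $f\ne0$ of degree at most $d$ and of order $\eta_1+s$ at 0. Scale $f$ so that it has coefficients in $\mathcal R$ and nonzero reduction. That reduction is killed by $D_y$, contrary to (\ref{approx})(i).
\eop

\begin{coro}\label{onto}
If a polynomial in the $S_{l,-m}$, $m\ge1$, is zero on $\overline V$, then the same polynomial in the $\sigma_{l,m}$ is zero.
\end{coro}

\pf
The polynomial involves only modes with $m\le M$, for some $M$. By (\ref{approx}) and (\ref{support}), it vanishes at the values $\sigma_{l,m}(y^0)$ for every frame $y^0$.
\eop

\section{The character of the reduced module}\label{sec:main}

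\begin{nota}\label{Ai}
Let $A_1,A_2,\dots$ be the modes $S_{l,-m}$ which correspond to the $\sigma_{l,m}$ chosen in (\ref{indep}). By (\ref{central}) and (\ref{onto}), they generate a polynomial algebra $F[A]$ of $\U$-endomorphisms of $\overline V$. Its graded dimension is
\[
P=\prod_{m\ge1}(1-q^m)^{-c_m}.
\]
Choose weight vectors $x_b\in V$, with $v$ among them, whose images form a basis of $L(\lambda)$.
\end{nota}

\begin{lem}\label{free}
The vectors $A^{\ba}x_b$ are linearly independent in $\overline V$.
\end{lem}

\pf
Consider a weight vector $x=\sum_bf_b(A)x_b$ of $\overline V$, where the $f_b$ are homogeneous polynomials, not all zero. Among the $b$ with $f_b\ne0$, choose $b_0$ for which $x_{b_0}$ has the largest degree. Since the form on $L(\lambda)$ is nondegenerate, there is a homogeneous $u\in\overline\U{}^+$ which sends $x_{b_0}$ to $v$ and kills the other $x_b$ of the same weight. It kills the remaining $x_b$ with $f_b\ne0$ for reasons of weight. So $ux=f_{b_0}(A)v$. This is nonzero, because an endomorphism which kills $v$ is zero.
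\eop

\begin{thm}\label{main}
Let $2\le n<p$, and let $\lambda$ be a dominant weight of level $p-n$ for the affine Lie algebra of $sl_n$. Then:
\begin{enumerate}
\item[(1)] $\ch L(\lambda)=\ch V(\lambda)\cdot\prod_{m\ge1}(1-q^m)^{c_m}$, with $c_m$ as in (\ref{cm}). Equivalently, formula (\ref{formula}) holds.
\item[(2)] $\overline V(\lambda)$ is free over $F[A]$, and $\Rad=\sum_iA_i\overline V(\lambda)$. The composition factors of $\overline V(\lambda)$ are the $L(\lambda-N\delta)$, with multiplicity the coefficient of $q^N$ in $\prod_m(1-q^m)^{-c_m}$.
\item[(3)] The algebra spanned by the homogeneous $\U$-endomorphisms of $\overline V(\lambda)$ is $F[A]$. The assignment $S_{l,-m}\mapsto\sigma_{l,m}$ is an isomorphism from it onto the ring $\mathcal D$ of dormant opers.
\end{enumerate}
\end{thm}

\pf
By (\ref{central}), $A^{\ba}x_b$ reduces into $\Rad$ when $\ba\ne0$. By (\ref{free}), we can complete the $A^{\ba}x_b$ to an $\O$-basis of $V$ by weight vectors $r_1,r_2,\dots$ whose reductions lie in $\Rad$. Let $Y$ be the character of the span of the $r_i$. Then
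\[
\ch V=P\,\ch L(\lambda)+Y .
\]

Consider the Gram matrix of this basis in one weight space. Divide the column of each $A^{\ba}x_b$ by $\ba!$. The columns now belong to vectors of the lattice $V'$ of (\ref{divis}). By that lemma, the row of $A^{\ba}x_b$ is divisible by $p^{|\ba|}$, and the row of each $r_i$ is divisible by $p$. For one generator of degree $m$,
\[
\sum_{a\ge0}\big(a+\nu_p(a!)\big)q^{ma}=\frac1{1-q^m}\sum_{j\ge1}\big(1+\nu_p(j)\big)q^{mj}.
\]
Hence $\sum_{\ba}(|\ba|+\nu_p(\ba!))\,q^{\deg A^{\ba}}=JP$. We conclude that, coefficient by coefficient,
\[
\vol V\ \ge\ JP\,\ch L(\lambda)+Y .
\]

On the other hand, (\ref{critdet}) gives $\vol V=JP\,\ch L(\lambda)+JY$. So $JY\ge Y$. The series $J$ has no constant term, so this inequality fails at a maximal weight of $Y$. Therefore $Y=0$.

This proves the first formula in (1), and (\ref{formula}) follows from the Weyl--Kac formula and (\ref{cm}). It also shows that the $A^{\ba}x_b$ form a basis of $\overline V$. Filtering by the degree of $A^{\ba}$ gives (2).

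For (3), let $x\ne0$ be the image of $v$ under a homogeneous endomorphism. Write $x=\sum f_b(A)x_b$ and take $u$ as in the proof of (\ref{free}). Then $ux\ne0$. Since $x$ is a highest weight vector, $u$ has weight 0. So $x_{b_0}=v$ and $x\in F[A]v$. Thus the endomorphism algebra is $F[A]$, and it contains all the $S_{l,-m}$. By (\ref{onto}) it maps onto $\mathcal D$, and by (\ref{indep}) this map is injective.
\eop

\begin{coro}\label{va}
For $\lambda$ as in (\ref{main}), $L(\lambda)$ is simple as a weight module for the Lie algebra $\hat\g$ over $F$. In particular, the simple graded quotient of the affine vertex algebra of $sl_n$ over $F$ at the critical level has character
\[
\ch V((p-n)\Lambda_0)\cdot\prod_{p\nmid m}(1-q^m)^{\,n-1-(n-\bar m)_+-(n-p+\bar m)_+}.
\]
Here $\bar m$ is the least positive residue of $m$ modulo $p$, and $x_+=\max(x,0)$.
\end{coro}

\pf
We use the classical argument of Curtis. Let $M\subset L(\lambda)$ be generated by $v$ under the Lie algebra, and let $x=e_i$ or $f_i$. Since $\lambda_i<p$, we have $x^{(s)}v=0$ for $s\ge p$. So $x^{(s)}v\in M$ for all $s$. The operators ${\rm ad}(x)^j/j!$ preserve the enveloping algebra, so $M$ is stable under $x^{(s)}$. Hence $M=L(\lambda)$. A proper graded submodule is orthogonal to $v$, hence to $M$, and so is zero.

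For $\dot\lambda=0$, the number of roots of height $h\ne0$ is $(n-|h|)_+$. This gives the exponents.
\eop

\begin{coro}\label{modular}
For $\lambda$ as in (\ref{main}), the graded dimension of $L(\lambda)$, multiplied by a rational power of $q$, is a modular function. The module $\overline V(\lambda)$ is simple if and only if $n=p-1$.
\end{coro}

\pf
The graded dimension of $V(\lambda)$ has the stated property \cite[Chapter 13]{Kac}. So does $P$, which is a product of Siegel functions, because $c_m$ depends only on $\pm m$ modulo $p$ and vanishes for $p\mid m$. For the second statement, note that $c_1+\dots+c_{p-1}=(n-1)(p-1-n)$.
\eop

\begin{rem}
For $n=2$, a dominant weight with $\lambda_0,\lambda_1<p$ and level congruent to $-2$ modulo $p$ either has level $p-2$ or is the Steinberg weight. So (\ref{main}) and \cite{Ma2} together give all restricted simple characters at the critical level. For $n>2$, the restricted weights outside the lowest alcove are not covered by our theorem, and for no $n$ do we treat noncritical levels.
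\end{rem}

\begin{rem}
We expect (\ref{formula}) to hold for types $D$ and $E$ at level $p-h$, where $h$ is the Coxeter number and $n-1$ is replaced by the rank. This is not proved here. The main missing step is the analogue of (\ref{support}).
\end{rem}

\newpage
\appendix
\centerline{\bf \Large Appendix}

\section{The Gaudin model and spaces of polynomials}

We state the result of \cite{MTV} in the form used in Section \ref{sec:oper}. The ground field is $\CC$.

\begin{nota}
Let $\xi=(\xi_1\ge\dots\ge\xi_n)$ be a tuple of integers, and let $L_\xi$ be the irreducible $gl_n$-module with this highest weight. Let $z_0=0,z_1,\dots,z_N$ be distinct, and suppose that $|\xi|+N=n(d-n+1)$ for an integer $d$. Put
\[
H=\big(L_\xi\otimes(\CC^n)^{\otimes N}\big)^{sl_n},\qquad w(z)=z^{|\xi|}\prod_{a=1}^N(z-z_a).
\]
Let ${\bf E}(z)$ be the matrix with entries $\sum_{a=0}^Ne_{ij}^{(a)}/(z-z_a)$.
\end{nota}

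\begin{thm}[{\cite[Sections 5 and 6]{MTV}}]\label{mtv}
The coefficients of $\cdet(\partial_z-{\bf E}(z))$ preserve $H$ and commute with each other. A monic scalar differential operator $D$ of order $n$ is their eigenvalue on a joint eigenvector in $H$ if and only if the kernel of $D$ is an $n$-dimensional space of Laurent polynomials with
\begin{enumerate}
\item[(i)] orders $\xi_i+n-i$ at $z=0$, for $1\le i\le n$;
\item[(ii)] degrees $d-n+1,\dots,d$;
\item[(iii)] Wronskian proportional to $w(z)$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{MTV}, $\xi$ is a partition and the kernel consists of polynomials. Adding 1 to every $\xi_i$ conjugates the operator by $z$, which gives the statement above.
\end{rem}

\begin{rem}\label{traceless}
The trace of ${\bf E}(z)$ acts on $H$ as $w'/w$. So the operator $\mathcal G(z)$ of (\ref{gaudin}) is obtained from $\cdet(\partial_z-{\bf E}(z))$ by substituting $\partial_z+w'/(nw)$ for $\partial_z$. When the $z_a$ are units of $\mathcal R$, this substitution and its inverse preserve integrality of the Laurent coefficients at 0.
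\end{rem}

\end{document}
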